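\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}~}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\def\Rset{{\mathbb R}}
\def\Zset{{\mathbb Z}}
\def\Bscr{{\cal B}}
\def\Kscr{{\cal K}}
\def\Lscr{{\cal L}}
\def\Zscr{{\cal Z}}
\def\eps{\varepsilon}
\def\bmax{b^{\rm max}}
\def\xin{x^{\rm in}}
\def\xout{x^{\rm out}}
\def\one{{\bf 1}}

\begin{document}
\parskip=2pt

\title{On polynomial solvability of the stable partnership problem with integer choice functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
An instance of the stable partnership problem with integer choice functions (SPPIC) consists of a graph $G=(V,E)$, integer edge capacities not exceeding $\bmax$, and a substitutable, size monotone choice function at each vertex, accessed through an oracle. Karzanov gave an algorithm for SPPIC that is pseudo polynomial in general and polynomial under an extra ``gapless'' axiom.

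We show that no extra axiom is needed. In time polynomial in $|E|$ and $\log\bmax$, one can find either a stable partnership or a canonical set of odd cycles proving that none exists. For bipartite graphs we also find the stable assignments optimal for either side. A strongly polynomial algorithm is impossible, since $\Omega(|E|\log\bmax)$ oracle calls may be necessary.

The main tool is a polynomial-time algorithm that approximates the fixed point of an arbitrary order-preserving $\ell_1$-contraction given by an oracle.
\end{abstract}

%----------------------------------------------------------------
\section{Introduction}\label{sec:intr}

The marriage model of Gale and Shapley~\cite{GS} has several extensions in which an edge of a bipartite graph carries a quantity bounded by a capacity. In the stable allocation problem of Baiou and Balinski~\cite{BB}, an agent has a quota and ranks its edges linearly. In the much wider model of Alkan and Gale~\cite{AG}, an agent is described by a \emph{choice function}, which tells what part of an offered vector the agent keeps. Stable assignments exist in both models, but the usual process of proposals and rejections may take a number of steps proportional to the largest capacity $\bmax$. Polynomial algorithms are known for particular choice functions: those coming from linear orders~\cite{BB,DM}, those coming from ordered polymatroids~\cite{IY}, and those obeying the \emph{gapless condition} of~\cite{K1}.

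In a non-bipartite graph there may be no stable solution. For the roommates problem, Irving~\cite{irv} showed how to decide existence efficiently, and Tan~\cite{tan} identified the obstacle as a canonical family of odd cycles. These results were carried over to integer allocations in~\cite{BF,DM}, and to choice functions with unit capacities by Fleiner~\cite{F2}. A common generalization, the \emph{stable partnership problem with integer choice functions} (SPPIC), was introduced by Karzanov~\cite{K2}. His main theorem concerns \emph{stable half-partnerships} $(x,\Kscr)$, where $x$ is an integer vector and $\Kscr$ is a set of edge-disjoint odd cycles. He constructs such a pair in which $\Kscr$ is empty exactly when the instance is solvable.

The construction in~\cite{K2} goes through the poset of rotations of a bipartite double of the graph. A rotation poset can have $\bmax$ elements already for a graph with six vertices~\cite{K1}. Accordingly, the algorithm is pseudo polynomial, and a polynomial bound is obtained only under the gapless condition~\cite[Cor.~6.1]{K2}. The later reductions to ordinary matchings and allocations~\cite{K3} also have pseudo polynomial size. We know of no earlier polynomial algorithm for general integer choice functions, even on bipartite graphs.

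Our main result (Theorem~\ref{tm:main}) is that \emph{SPPIC is solvable in polynomial time, with no assumption beyond substitutability and size monotonicity}. A stable half-partnership that decides solvability is found deterministically, using $O(|E|^6\log^2(2|E|\bmax))$ oracle calls and a number of bit operations polynomial in $|E|$ and $\log\bmax$. The dependence on the capacities cannot be removed: $\Omega(|E|\log\bmax)$ calls are needed just to decide solvability (Theorem~\ref{tm:lower}). Our half-partnerships obey a stronger stability condition than the one in~\cite{K2}, and we prove that this condition determines $\Kscr$ uniquely. Some strengthening is necessary, since with the definition as printed in~\cite{K2} the set $\Kscr$ need not be unique (Example~1). Our proofs do not rely on the results of~\cite{K1,K2}.

We begin with the fixed-point description of stability due to Fleiner~\cite{F1} and Hatfield and Milgrom~\cite{HM}. Size monotonicity makes the relevant map nonexpansive in the $\ell_1$-norm (cf.~\cite{CT,F1}). This leads to the problem of approximating the fixed point of an order-preserving $\ell_1$-contraction whose factor is exponentially close to~1. For $\ell_1$-contractions, polynomially many \emph{queries} are known to suffice~\cite{HLSW}, but that result gives no polynomial bound on the time. Polynomial time was recently reached for the $\ell_p$-norms with even $p$~\cite{DFZ} and for the $\ell_\infty$-norm (see Fearnley's account~\cite{fear} of a method due to OpenAI). Fan and Kim~\cite{FK} reached it for the special $\ell_1$-contractions that Haslebacher~\cite{has} had associated with the ARRIVAL problem. These are sums of explicitly given functions of one variable. Our Theorem~\ref{tm:contr} covers all order-preserving $\ell_1$-contractions.

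From Fan and Kim we take the following plan. One solves a coarse version of the problem, argues that in at least one coordinate the true solution lies in the same coarse interval as the computed one, and then refines in all coordinates. Their coarse problem is an explicit piecewise linear system, which is not available for a map given by an oracle. We instead look for a probability distribution on the corners of a single grid cell under which the mean displacement of the map nearly vanishes. This is a localized form of the ``expected fixed points'' used in~\cite{DFZ}. The key new step, Lemma~\ref{lm:sweep}, finds such a distribution by one monotone sweep through the grid.

Section~\ref{sec:defin} fixes the terminology and introduces the map $\Phi$ whose fixed points give the stable partnerships. The algorithm for contractions occupies Sect.~\ref{sec:contr}. In Sect.~\ref{sec:round} its output is converted into a pair of integer vectors exchanged by $\Phi$, and Sect.~\ref{sec:half} derives the main theorem from such pairs. The lower bound is proved in Sect.~\ref{sec:lower}. Section~\ref{sec:concl} treats optimal assignments in bipartite graphs and the real-valued model.

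%----------------------------------------------------------------
\section{Definitions and settings}\label{sec:defin}

Let $G=(V,E)$ be a finite graph without loops or isolated vertices. Each edge $e$ has a positive integer capacity $b(e)$ (edges of zero capacity can be deleted). The set of edges at a vertex $v$ is $E_v$, and $\Bscr_v:=\{z\in\Zset_+^{E_v}\colon z(e)\le b(e)\ \forall e\in E_v\}$.

For a vector $z$, we denote by $|z|$ its $\ell_1$-norm, by $z(S)$ the sum of its entries over a set $S$, and by $z^+,z^-\ge0$ its positive and negative parts, so that $z=z^+-z^-$. The symbols $\wedge$ and $\vee$ stand for the entrywise minimum and maximum. The incidence vector of a set $S$ is $\one^S$, and $\one^e:=\one^{\{e\}}$. A map $h$ is \emph{isotone} (\emph{antitone}) if $z\le z'$ implies $h(z)\le h(z')$ (resp. $h(z)\ge h(z')$). It is \emph{nonexpansive} if $|h(z)-h(z')|\le|z-z'|$ for all $z,z'$. On a box it is enough to check this for comparable $z,z'$, because $|z-z'|=|z-z\wedge z'|+|z'-z\wedge z'|$.
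\medskip

\noindent$\bullet$ \textbf{Choice functions.} Every vertex $v$ has a map $C=C_v\colon\Bscr_v\to\Bscr_v$ with $C(z)\le z$, subject to two axioms:
\begin{description}
\item[\rm(SUB)] $z\le z'$ implies $C(z')\wedge z\le C(z)$;
\item[\rm(MON)] $z\le z'$ implies $|C(z)|\le|C(z')|$.
\end{description}
An \emph{oracle call} returns $C_v(z)$ for given $v$ and $z$. We often use two consequences of the axioms:
\begin{numitem}\label{eq:rej}
if $z\le z'$ and $C(z)(e)<z(e)$, then $C(z')(e)\le C(z)(e)$;
\end{numitem}
\begin{numitem}\label{eq:con}
if $C(z')\le z\le z'$, then $C(z)=C(z')$.
\end{numitem}
The first is immediate from (SUB). In the second, (SUB) gives $C(z')\le C(z)$, and (MON) forces equality.
\medskip

\noindent$\bullet$ \textbf{Stability.} We follow the terminology of~\cite{K2}. A vector $x\in\Bscr_v$ is \emph{acceptable} if $C_v(x)=x$. By~\eqref{eq:con}, all values of $C_v$ are acceptable. An edge $e\in E_v$ is \emph{interesting} for $v$ under an acceptable $x$ if $C_v(z)(e)>x(e)$ for some $z\in\Bscr_v$ obtained from $x$ by increasing the entry at $e$. In particular, $e$ is not interesting when $x(e)=b(e)$. A vector $x\in\Zset_+^E$ with $x\le b$ is a \emph{stable partnership} if each restriction $x_v$ of $x$ to $E_v$ is acceptable, and no edge $uv$ is interesting both for $u$ under $x_u$ and for $v$ under $x_v$.

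\begin{lemma}\label{lm:inter}
Let $x,z\in\Bscr_v$, where $x$ is acceptable and $x\le z$. Then $C_v(z)=x$ if and only if no edge $e$ with $z(e)>x(e)$ is interesting for $v$ under $x$.
\end{lemma}
\begin{proof}
For an edge $e$ with $z(e)>x(e)$, let $x[t]$ be $x$ with the entry at $e$ replaced by~$t$. Suppose that $C_v(z)=x$. Then $C_v(x[t])=x$ for $x(e)<t\le z(e)$ by~\eqref{eq:con}, and $C_v(x[t])(e)\le x(e)$ for larger $t$ by~\eqref{eq:rej}. So $e$ is not interesting. Conversely, if $e$ is not interesting, then~\eqref{eq:rej} for $x[z(e)]\le z$ gives $C_v(z)(e)\le x(e)$. If this holds for all such $e$, then $C_v(z)\le x\le z$, and $C_v(z)=x$ by~\eqref{eq:con}.
\end{proof}

\noindent$\bullet$ \textbf{The map $\Phi$.} A \emph{dart} is a pair $a=(v,e)$ with $e\in E_v$. If $e=uv$, then the opposite dart is $\bar a:=(u,e)$, and we put $b(a):=b(e)$. Let $A$ be the set of the $2|E|$ darts, and let $\Zscr:=\{z\in\Zset_+^A\colon z\le b\}$. A vector $z\in\Zscr$ is composed of parts $z_v\in\Bscr_v$, which may be viewed as the offers available to the agents. Let $C(z)\in\Zscr$ be composed of the parts $C_v(z_v)$, and define
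\begin{equation}\label{eq:Phi}
R(z):=z-C(z),\qquad \Phi(z)(a):=b(a)-R(z)(\bar a)\quad(a\in A).
\end{equation}
Thus $\Phi\colon\Zscr\to\Zscr$ offers to each end of an edge the capacity less the amount rejected by the other end.

\begin{lemma}\label{lm:Phi}
The map $R$ is isotone and nonexpansive. Hence $\Phi$ is antitone and nonexpansive.
\end{lemma}
\begin{proof}
Let $z\le z'$. The inequality $R(z)(a)\le R(z')(a)$ is trivial if $R(z)(a)=0$, and follows from~\eqref{eq:rej} otherwise. Then $|R(z')-R(z)|=|z'-z|-(|C(z')|-|C(z)|)\le|z'-z|$, by (MON).
\end{proof}

%----------------------------------------------------------------
\section{Fixed points of isotone contractions}\label{sec:contr}

This section does not involve graphs or choice functions. Let $X=\{z\in\Rset^n\colon 0\le z\le b\}$, where $b$ is a rational vector with entries at most $N$, and $N$ is a positive integer. Maps on $X$ are given by oracles that return rational vectors at rational points.

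\begin{theorem}\label{tm:contr}
Let $\gamma,\eps\in(0,1)$ be rational. Let $f\colon X\to X$ be isotone and satisfy $|f(z)-f(z')|\le(1-\gamma)|z-z'|$ for all $z,z'\in X$, and let $y$ be its fixed point. Then a point $z\in X$ with $|z-y|\le\eps$ can be found by use of $O(n^5\log^2\frac{2nN}{\gamma\eps})$ evaluations of~$f$. The query points have encoding size polynomial in that of $(b,N,\gamma,\eps)$. The number of bit operations is polynomial in this size and in the size of the oracle's answers.
\end{theorem}

The map $z\mapsto f((2Nz)\wedge b)/2N$ on $[0,1]^n$ is again isotone with factor $1-\gamma$, and its fixed point is $y/2N$. If $z$ is within $\eps/2N$ of this point, then $(2Nz)\wedge b$ is within $\eps$ of $y$. So in the proof we may assume that $X=[0,1]^n$ and that all entries of $f(z)$ are at most $1/2$.

Put $g(z):=z-f(z)$. The entries of $g(z)$ lie in $[-1,1]$, and we have:
\begin{numitem}\label{eq:g}
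\begin{itemize}
\item[(a)] if $z'$ is obtained from $z$ by strictly increasing the $i$-th entry, then $g(z')-g(z)$ has a positive sum of entries, and all its entries other than the $i$-th are nonpositive;
\item[(b)] $g(0)\le0$, and $g(z)(i)\ge1/2$ whenever $z(i)=1$;
\item[(c)] $\gamma|z-y|\le|g(z)|\le2|z-y|$.
\end{itemize}
\end{numitem}

\subsection{Grids and mixtures.}

A \emph{grid} is a tuple of finite sets $\Gamma_1,\ldots,\Gamma_n\subset[0,1]$, each containing 0 and~1. An \emph{$i$-segment} is a closed interval between two consecutive points of $\Gamma_i$. A \emph{cell} is a box $[l,u]$ in which each side $[l(i),u(i)]$ is an $i$-segment. A \emph{mixture} in this cell is a probability distribution $\nu$ on its $2^n$ corners, stored as the list of its nonzero weights. We write
$$
g(\nu):=\sum\nolimits_z\nu(z)g(z),\qquad \beta_i(\nu):=\sum(\nu(z)\colon z(i)=l(i)),
$$
and call $\nu$ \emph{$\delta$-neutral} if $|g(\nu)|\le\delta$.

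The next lemma says that a neutral mixture either locates $y$ or lies in a cell having a long side that contains the corresponding entry of $y$. It plays the role of the ``missing period'' lemma in~\cite{FK}.

\begin{lemma}\label{lm:share}
Let $\nu$ be a $\delta$-neutral mixture in a cell $[l,u]$. Suppose that $u(i)-l(i)\le\delta$ for every $i$ with $l(i)<y(i)<u(i)$. Then the mean $m:=\sum_z\nu(z)z$ satisfies $|m-y|\le(2n+1)\delta/\gamma$.
\end{lemma}
\begin{proof}
Put $\sigma(i):=-1$ if $y(i)\ge u(i)$, and $\sigma(i):=1$ otherwise. For every corner $z$ and every $i$, we have $\sigma(i)(z(i)-y(i))\ge|z(i)-y(i)|-2\delta$. Therefore
$$
\langle\sigma,g(z)\rangle=\langle\sigma,z-y\rangle-\langle\sigma,f(z)-f(y)\rangle\ge\gamma|z-y|-2n\delta .
$$
The vector $\sigma$ is the same for all corners. Averaging over $\nu$ and using the convexity of the norm, we get $\delta\ge\langle\sigma,g(\nu)\rangle\ge\gamma|m-y|-2n\delta$.
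\end{proof}

\subsection{Finding a neutral mixture.}

Fix a grid with $s$ segments in total, and a number $0<\delta<1/2$. Let $L$ be the least power of two such that
\begin{equation}\label{eq:L}
2n(2n+1)\,s\,(1+\log_2L)\le\delta L .
\end{equation}
Then $\log L=O(\log(ns/\delta))$. The algorithm below moves a mixture upwards through the grid while keeping $g(\nu)^+$ small. At the start of every iteration,
\begin{numitem}\label{eq:inv}
$\nu$ is a mixture in the current cell $[l,u]$, it has at most $2n+2$ nonzero weights, all of them are multiples of $1/L$, and $\beta_i(\nu)>0$ for all $i$.
\end{numitem}

\noindent\textbf{Algorithm S.} Begin with the cell containing the point 0 and the mixture concentrated at~0. Repeat the following steps.
\begin{enumerate}
\item For each $i$, let $\nu_i$ be the image of $\nu$ under the map that replaces the $i$-th entry of a corner by $u(i)$. Form the $n\times n$ matrix $M$ with the columns $M_i:=g(\nu_i)-g(\nu)$, and solve $M\lambda=g(\nu)^-$.
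\item If $|\lambda|\le1$, output the current cell and the mixture $(1-|\lambda|)\nu+\sum_i\lambda(i)\nu_i$, and stop.
\item Otherwise put $\alpha:=\lambda/|\lambda|$ and replace $\nu$ by $\sum_i\alpha(i)\nu_i$.
\item Shrink the support of $\nu$ to at most $2n+1$ corners, preserving $g(\nu)$ and all $\beta_i(\nu)$.
\item Round each weight down to a multiple of $1/L$, and add the released weight to the top corner $u$.
\item For each $i$ with $\beta_i(\nu)=0$, replace the $i$-th side of the cell by the next $i$-segment. (In the new cell, $\beta_i(\nu)=1$.)
\end{enumerate}
Step~4 is the usual Carath\'eodory reduction. It passes from a nonnegative solution of $2n+1$ linear equations to a basic one, which takes polynomial time.

\begin{lemma}\label{lm:sweep}
Algorithm S is well defined and outputs a $\delta$-neutral mixture after at most $s(1+\ln L)+1$ iterations. Each iteration uses $O(n^2)$ evaluations of $f$.
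\end{lemma}
\begin{proof}
By~\eqref{eq:g}(a) and $\beta_i(\nu)>0$, the matrix $M$ has nonpositive off-diagonal entries and positive column sums. We claim that $M\lambda\ge0$ implies $\lambda\ge0$. Suppose that $J:=\{i\colon\lambda(i)<0\}$ is nonempty. We have $M_i(J)>0$ for $i\in J$, and $M_i(J)\le0$ for $i\notin J$. Hence $(M\lambda)(J)=\sum_i\lambda(i)M_i(J)<0$, which proves the claim. Applying it to $\pm\lambda$ with $M\lambda=0$, we see that $M$ is nonsingular. So Step~1 has a unique solution, this solution is nonnegative, and Steps~2 and~3 produce mixtures.

Step~3 changes $g(\nu)$ to $g(\nu)+g(\nu)^-/|\lambda|$, where $|\lambda|>1$. Thus it preserves $g(\nu)^+$. It also multiplies each $\beta_i(\nu)$ by $1-\alpha(i)$, because $\beta_i(\nu_i)=0$ and $\beta_i(\nu_j)=\beta_i(\nu)$ for $j\ne i$. Step~5 increases no $\beta_i(\nu)$. It moves a weight of at most $(2n+1)/L$, so it changes $g(\nu)$ by at most $2n(2n+1)/L$ in norm.

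Fix an $i$-segment, and consider the iterations that start with this segment as the $i$-th side and reach Step~3. At the start of each of them, $\beta_i(\nu)\ge1/L$ by~\eqref{eq:inv}. At the same time $\beta_i(\nu)\le\exp(-\sum\alpha(i))$, where the sum is over the earlier ones among these iterations. Hence the sum of $\alpha(i)$ over all of them is at most $1+\ln L$. Since $|\alpha|=1$ in each iteration, summation over the segments shows that Step~3 is reached at most $s(1+\ln L)$ times.

Initially $g(\nu)^+=0$, and only Step~5 changes this vector. By~\eqref{eq:L}, it follows that $|g(\nu)^+|\le\delta<1/2$ after every execution of Step~5. If $\beta_i(\nu)=0$ and $u(i)=1$ at that moment, then $g(\nu)(i)\ge1/2$ by~\eqref{eq:g}(b), a contradiction. So the segments required in Step~6 exist, and~\eqref{eq:inv} is restored. Finally, the value of $g$ on the output mixture is $g(\nu)+M\lambda=g(\nu)^+$, which has norm at most~$\delta$.
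\end{proof}

\subsection{Adapting the grid.}

We now run Algorithm~S on a sequence of grids, each with $O(n^2)$ segments. They are chosen by the standard device of doubling weights (cf.~\cite{clar}).
\medskip

\noindent\textbf{Proof of Theorem~\ref{tm:contr}.}
Let $k$ be the least integer for which $\delta:=2^{-k}\le\gamma^2\eps/(8n)$. Call the $2^k$ intervals $[j\delta,(j+1)\delta]\subset[0,1]$ \emph{elementary}. For each $i$, we keep a weight function $w_i$ on the elementary intervals, initially equal to~1, and denote its total by $W_i$. A \emph{round} has three parts.

(i) For each $i$ and each $j=1,\ldots,2n-1$, mark the elementary interval at which the cumulative $w_i$-weight, counted from the left, first reaches $jW_i/(2n)$. Let $\Gamma_i$ consist of 0, 1 and the ends of the marked intervals. There are fewer than $4n$ $i$-segments. Call a segment \emph{long} if its length exceeds $\delta$. A long $i$-segment contains no marked interval, so its weight is at most $W_i/(2n)$.

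(ii) Find a cell with a $\delta$-neutral mixture by Algorithm~S. Round the entries of the mean of this mixture down to multiples of $\delta$, obtaining a point $z$. If $|g(z)|\le\gamma\eps$, output $z$ and stop. In this case $|z-y|\le\eps$, by~\eqref{eq:g}(c).

(iii) Otherwise, for each $i$ such that the $i$-th side of the cell is long, double $w_i$ on all elementary intervals inside this side.

If the hypothesis of Lemma~\ref{lm:share} holds in~(ii), then $|z-y|\le(2n+1)\delta/\gamma+n\delta\le4n\delta/\gamma$. This gives $|g(z)|\le8n\delta/\gamma\le\gamma\eps$, and we stop. So in every round that reaches~(iii), some $y(i)$ lies in the interior of the $i$-th side and this side is long.

For each $i$, fix an elementary interval $I_i$ containing $y(i)$, and consider the product $\prod_i w_i(I_i)/W_i$. It starts at $2^{-nk}$ and never exceeds~1. In~(iii), at least one numerator is doubled and none decreases, while each denominator grows by a factor of at most $1+1/(2n)$. So the product grows by a factor of at least $2\exp(-1/2)>2^{1/4}$. Therefore there are at most $4nk+1$ rounds.

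In each round $s<4n^2$ and $\log L=O(k)$, so Lemma~\ref{lm:sweep} bounds the number of evaluations in a round by $O(n^4k)$. The total is $O(n^5k^2)$, as stated. The entries of all query points are multiples of $\delta$. Each $w_i$ is stored as a step function with $O(nk)$ pieces and integer values at most $2^{4nk}$, so~(i) and~(iii) take polynomial time. Each iteration of Algorithm~S starts from weights with the denominator $L$ and performs linear algebra of polynomial size on these weights and the oracle's answers. This gives the bound on the number of bit operations.
\hfill$\Box$

\begin{corollary}\label{cor:anti}
Let $\Psi\colon X\to X$ be antitone and nonexpansive, and let $\eps\in(0,1)$ be rational. A point $z\in X$ with $|\Psi(z)-z|\le\eps$ can be found by use of $O(n^5\log^2(2nN/\eps))$ evaluations of $\Psi$, in polynomial time in the sense of Theorem~\ref{tm:contr}.
\end{corollary}
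\begin{proof}
Put $\gamma:=\eps/(2nN)$, and let $y$ be the fixed point of the contraction $\Psi':=(1-\gamma)\Psi$. Then $|\Psi(y)-y|=\gamma|\Psi(y)|\le\eps/2$. The map $\Psi'\circ\Psi'$ is an isotone contraction with the same fixed point. Theorem~\ref{tm:contr} gives $z$ with $|z-y|\le\eps/4$, and then $|\Psi(z)-z|\le2|z-y|+\eps/2\le\eps$.
\end{proof}

%----------------------------------------------------------------
\section{Returning to integer vectors}\label{sec:round}

From now on $n:=|A|=2|E|$, and $X$ is the convex hull of $\Zscr$. The map $\Phi$ need not have a fixed point. The following objects serve as a substitute.
\medskip

\noindent\textbf{Definition 1.} Vectors $p,q\in\Zscr$ form a \emph{swing pair} $(p,q)$ if $\Phi(p)=q$, $\Phi(q)=p$, and $q=p+\one^D$ for some $D\subseteq A$. The pair is \emph{odd} if there is a permutation $\pi$ of $D$, with all cycles of odd length, such that
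\begin{equation}\label{eq:odd}
\Phi(p+\one^U)=q-\one^{\pi(U)}\qquad\mbox{for all }U\subseteq D.
\end{equation}
In particular, the odd pairs with $D=\emptyset$ correspond to the fixed points of $\Phi$.

\subsection{Constructing a swing pair.}

For $z\in X$ and $0<\theta<1$, define $z^\theta\in\Zscr$ by $z^\theta(a):=\lfloor z(a)+\theta\rfloor$. Then $\int_0^1z^\theta d\theta=z$. In the manner of Lov\'asz's extension~\cite{lov}, put
$$
\widehat\Phi(z):=\int_0^1\Phi(z^\theta)\,d\theta .
$$
This map takes $X$ into itself, agrees with $\Phi$ on $\Zscr$, and is antitone. For $z\le z'$, we have $|\widehat\Phi(z)-\widehat\Phi(z')|\le\int_0^1|z'^\theta-z^\theta|\,d\theta=|z'-z|$, so it is nonexpansive. The part $z^\theta_v$ takes at most $|E_v|+1$ values as $\theta$ varies. Hence $\widehat\Phi(z)$ is computed exactly, for rational $z$, in polynomial time and with $O(|E|)$ oracle calls.

\begin{lemma}\label{lm:round}
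Let $z\in X$ satisfy $|\widehat\Phi(z)-z|<1/(2n+2)$. Cut the interval $(0,1/2)$ at the distances from the entries of $z$ to the nearest integers, and take $\theta$ inside a longest piece. Then $(z^\theta,z^{1-\theta})$ is a swing pair.
\end{lemma}
\begin{proof}
Put $\rho:=\widehat\Phi(z)-z$, and define
$$
d^\theta:=\Phi(z^{1-\theta})-z^\theta\quad(0<\theta<1),\qquad J_t:=\int_t^1d^\theta\,d\theta\quad(0\le t\le1).
$$
Then $J_0=\rho$. As $\theta$ grows, the integer $\Phi(z^{1-\theta})(a)$ does not decrease, while $z^\theta(a)$ increases by at most~1 in total. So a positive value of $d^\theta(a)$ is never followed by a negative one. Consequently, for each $t$, either $d^\theta(a)\ge0$ on $(t,1)$, or $d^\theta(a)\le0$ on $(0,t)$. This gives $J_t(a)\ge\min\{0,\rho(a)\}$, that is, $J_t+\rho^-\ge0$.

The function $\varphi(\theta):=|\Phi(z^\theta)|+|z^\theta|$ is nondecreasing, because $\Phi$ is nonexpansive. Also $d^{1-\theta}(A)-d^\theta(A)=\varphi(\theta)-\varphi(1-\theta)$. Hence
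$$
J_t(A)+J_{1-t}(A)-\rho(A)=\int_0^t\bigl(d^{1-\theta}(A)-d^\theta(A)\bigr)d\theta=\int_0^t\varphi-\int_{1-t}^1\varphi\le0 .
$$
So the entries of the two nonnegative vectors $J_t+\rho^-$ and $J_{1-t}+\rho^-$ add up to at most $\rho(A)+2|\rho^-|=|\rho|$. In particular, $0\le J_t(a)+\rho^-(a)\le|\rho|$ for all $t$, and therefore $|J_t(a)-J_{t'}(a)|\le|\rho|$ for all $t,t'$. Since $d^\theta$ is integral, it vanishes on every interval of length greater than $|\rho|$ on which it is constant.

The chosen piece has length at least $1/(2n+2)>|\rho|$, and both $z^\theta$ and $z^{1-\theta}$ are constant inside it. Thus $d^\theta=d^{1-\theta}=0$ there. Finally, $z^{1-\theta}-z^\theta$ is a $0,1$ vector, since $\theta<1/2$.
\end{proof}

\subsection{Odd pairs.}

The next procedure is an analog of the elimination of rotations in~\cite{irv,tan}. It is fast because it works inside a unit cube.

\begin{lemma}\label{lm:odd}
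Given a swing pair, one can find an odd pair in polynomial time, with $O(n^2)$ evaluations of $\Phi$.
\end{lemma}
\begin{proof}
Let $q=p+\one^D$ with $D\ne\emptyset$. For $U\subseteq D$, the vector $\Phi(p+\one^U)$ lies between $p$ and $q$, so it equals $p+\one^{U^*}$ for some $U^*\subseteq D$. Its distance from $q=\Phi(p)$ is at most $|U|$, and its distance from $p=\Phi(q)$ is at most $|D|-|U|$. Hence $|U^*|=|D|-|U|$. The map $U\mapsto U^*$ reverses inclusion, so $U\mapsto U^{**}$ preserves both inclusion and cardinality. Define $\tau\colon D\to D$ by $\{\tau(a)\}=\{a\}^{**}$.

Call $U$ \emph{closed} if $U^{**}=U$. By cardinality, either inclusion between these two sets is enough for this. It follows that the intersection of closed sets is closed, and that the set of elements of a cycle of $\tau$ is closed. If $U$ is closed, then so is $U^*$. Moreover, $\tau$ maps a closed set into itself, so every nonempty closed set contains a cycle of $\tau$.

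For a cycle $T$ of $\tau$, the closed set $T\cap T^*$ is therefore either $T$ or empty. In the first case, $(p+\one^T,\,p+\one^{T^*})$ is a swing pair with the smaller difference set $T^*-T$, and we restart with it. There are at most $n$ restarts, each costing $O(n)$ evaluations. If $D$ becomes empty, we are done.

Suppose that the second case holds for all cycles $T$, so that $T^*=D-T$. The intersection of the sets $T^*$ is closed and contains no cycle, so it is empty. Thus the cycles cover $D$, and $\tau$ is a permutation. Define $\pi(a)$ by $\{a\}^*=D-\{\pi(a)\}$. Since $\pi(a)$ determines $\tau(a)$, the map $\pi$ is a permutation too. For any $U\subseteq D$, we have $U^*\subseteq\{a\}^*$ for all $a\in U$, so $U^*=D-\pi(U)$ by cardinality. This is~\eqref{eq:odd}. It follows that $\tau=\pi^2$, and that $\pi(T)=T$ for every cycle $T$ of $\pi^2$. An even cycle of $\pi$ would split into two cycles of $\pi^2$ exchanged by $\pi$. So all cycles of $\pi$ are odd.
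\end{proof}

\begin{lemma}\label{lm:unique}
All odd pairs have the same set $D$ and the same permutation $\pi$.
\end{lemma}
\begin{proof}
Let $\Lscr$ be the set of fixed points of the isotone nonexpansive map $H:=\Phi\circ\Phi$. For $z,z'\in\Lscr$, we have $H(z\wedge z')\le z\wedge z'$ and $|z-H(z\wedge z')|\le|z-z\wedge z'|$. Hence $z\wedge z'\in\Lscr$, and similarly $z\vee z'\in\Lscr$ (cf.~\cite{F1}). On the lattice $\Lscr$, the map $\Phi$ is an order-reversing involution, so it exchanges $\wedge$ and $\vee$.

Let $(p,q)$ and $(p',q')$ be odd pairs, with the data $D,\pi$ and $D',\pi'$. For $z\in\Lscr$, put $U(z):=\{a\in D\colon z(a)\ge q(a)\}$. Then $(z\vee p)\wedge q=p+\one^{U(z)}$, and $\Phi$ takes this vector to $(\Phi(z)\wedge q)\vee p=p+\one^{U(\Phi(z))}$. By~\eqref{eq:odd},
$$
U(\Phi(z))=D-\pi(U(z)).
$$
Applying this to $z=p'$ and $z=q'$, we get $U(p')=\pi^2(U(p'))$. Since $\pi$ has odd order, $\pi(U(p'))=U(p')$, and so $U(q')=D-U(p')$. On the other hand, $p'\le q'$ gives $U(p')\subseteq U(q')$. Thus $U(p')=\emptyset$ and $U(q')=D$, which means that $p'\le p$ and $q'\ge q$ on~$D$. It follows that $D\subseteq D'$, and that $p'=p$ and $q'=q$ on $D$. By symmetry, $D=D'$.

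Suppose that $\pi(a)\ne\pi'(a)$ for some $a\in D$. Since $\Phi$ is antitone,
$$
\Phi((p\vee p')+\one^a)\le(q-\one^{\pi(a)})\wedge(q'-\one^{\pi'(a)})=(q\wedge q')-\one^{\pi(a)}-\one^{\pi'(a)} .
$$
But $\Phi(p\vee p')=q\wedge q'$, so this contradicts the nonexpansiveness of $\Phi$.
\end{proof}

%----------------------------------------------------------------
\section{Transferring to half-partnerships}\label{sec:half}

By a \emph{cycle} in $G$ we mean a directed closed walk without repeated edges, taken up to a cyclic shift. Let $\Kscr$ be a set of pairwise edge-disjoint cycles of odd length. Let $x\in\Zset_+^E$ satisfy $x\le b$, with $x(e)<b(e)$ on the edges of these cycles. For $K\in\Kscr$, denote by $K^{\rm in}_v$ and $K^{\rm out}_v$ the sets of edges of $K$ entering and leaving a vertex $v$, and put
$$
\xin_v:=x_v+\sum_{K\in\Kscr}\one^{K^{\rm in}_v},\qquad \xout_v:=x_v+\sum_{K\in\Kscr}\one^{K^{\rm out}_v}.
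$$

\noindent\textbf{Definition 2.} As in~\cite{K2}, the pair $(x,\Kscr)$ is a \emph{half-partnership} if, at each vertex $v$:
\begin{description}
\item[\rm(C1)] $\xin_v$ and $\xout_v$ are acceptable, and $C_v(\xout_v+\one^{K^{\rm in}_v})=\xout_v+\one^{K^{\rm in}_v}-\one^{K^{\rm out}_v}$ for each $K\in\Kscr$;
\item[\rm(C2)] $C_v(\xout_v+\one^e)=\xout_v+\one^e-\one^{e'}$ whenever a cycle of $\Kscr$ enters $v$ by $e$ and continues by $e'$.
\end{description}
The \emph{stability} condition of~\cite{K2} can be phrased as follows:
\begin{description}
\item[\rm(C3)] no edge, with its ends named $u,v$ in either order, is interesting both for $u$ under $\xin_u$ and for $v$ under $\xout_v$.
\end{description}
We call a half-partnership \emph{fully stable} if it obeys the following analog of Tan's condition~\cite{tan}:
\begin{description}
\item[\rm(C4)] no edge $uv$ is interesting both for $u$ under $\xout_u$ and for $v$ under $\xout_v$.
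\end{description}
For $\Kscr=\emptyset$, both notions say that $x$ is a stable partnership. In general they differ.
\medskip

\noindent\textbf{Example 1.} Take two disjoint triangles, each directed cyclically, and join them by a matching $P$ of three edges. Give every edge the capacity~2. Every vertex keeps just one unit, of the best edge offered to it. It ranks the entering edge of its triangle first, its edge of $P$ second, and the leaving edge last. Then $\one^P$ is a stable partnership, since each edge of a triangle is ranked last by its tail. Now let $x=0$, and let $\Kscr$ consist of the two triangles. Conditions (C1) and (C2) hold. So does (C3), because no edge is interesting for any $v$ under $\xin_v$. Thus (C1)--(C3) do not determine $\Kscr$, and the uniqueness assertion in~\cite[Th.~5.1]{K2} needs a stronger definition. Condition (C4) excludes this pair, as the edges of $P$ violate it. (The example does not affect the solvability criterion in terms of rotations in~\cite[Th.~4.5]{K2}.)

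\begin{theorem}\label{tm:main}
Let the choice functions in $(G,b,C)$ obey {\rm(SUB)} and {\rm(MON)}.
\begin{itemize}
\item[\rm(i)] A fully stable half-partnership $(x,\Kscr)$ exists. A deterministic algorithm finds one with $O(|E|^6\log^2(2|E|\bmax))$ oracle calls and a number of bit operations polynomial in $|E|$ and $\log\bmax$.
\item[\rm(ii)] All fully stable half-partnerships satisfy {\rm(C3)} and have the same set $\Kscr$.
\end{itemize}
In particular, if the algorithm returns $\Kscr=\emptyset$, then $x$ is a stable partnership, and otherwise no stable partnership exists.
\end{theorem}

The proof rests on a correspondence with odd pairs, established in the next two lemmas. In both of them a dart $(v,e)\in D$ represents the edge $e$ directed towards $v$.

\begin{lemma}\label{lm:to}
Let $(p,q)$ be an odd pair. Then the cycles of $\pi$ form a set $\Kscr$ of edge-disjoint odd cycles in $G$. For an edge $e$ with the darts $a,\bar a$, put $x(e):=p(a)+p(\bar a)-b(e)$. Then $(x,\Kscr)$ is a half-partnership satisfying {\rm(C3)} and {\rm(C4)}, and
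\begin{equation}\label{eq:Cpq}
C_v(p_v)=\xout_v,\qquad C_v(q_v)=\xin_v\qquad(v\in V).
\end{equation}
\end{lemma}
\begin{proof}
For $a\in D$, let $r(a)$ be the dart opposite to $\pi(a)$. In terms of $R$, relation~\eqref{eq:odd} reads
\begin{equation}\label{eq:RU}
R(p+\one^U)=R(p)+\one^{r(U)}\qquad(U\subseteq D).
\end{equation}
Changing the entry at a dart $(v,e)$ affects $R$ only at the darts of $v$. So $r(a)$ belongs to the same vertex as $a$, and each cycle of $\pi$ is a closed walk in $G$. We also have:
\begin{numitem}\label{eq:self}
if $a\in D$ and $R(p+\one^U)(a)>0$ for some $U\subseteq D-\{a\}$, then $r(a)=a$.
\end{numitem}
Indeed, by~\eqref{eq:rej}, adding $\one^a$ to $p+\one^U$ increases $R$ at $a$, while by~\eqref{eq:RU} it increases $R$ only at $r(a)$.

Suppose that both $a$ and $\bar a$ lie in $D$. Then $a=r(c)$ for some $c\in D$. If $c\ne a$, then~\eqref{eq:self} with $U=\{c\}$ gives $r(a)=a=r(c)$, contrary to the injectivity of $r$. So $c=a$, that is, $\pi(a)=\bar a$. In the same way $\pi(\bar a)=a$, and $\pi$ has a cycle of length~2, which is impossible. Therefore $D$ contains at most one dart of each edge, and the walks are edge-disjoint odd cycles. In particular, $r(a)\ne a$ for $a\in D$. Then~\eqref{eq:self} gives $R(p)(a)=0$, and so
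\begin{equation}\label{eq:tail}
p(\bar a)=q(\bar a)=b(a)\qquad(a\in D).
\end{equation}

For any dart $a=(v,e)$, the equalities $\Phi(p)=q$ and $\Phi(q)=p$ at $\bar a$ give
\begin{equation}\label{eq:sum}
C(p)(a)=p(a)+q(\bar a)-b(e),\qquad C(q)(a)=q(a)+p(\bar a)-b(e).
\end{equation}
The first number is $x(e)+1$ if $\bar a\in D$, and $x(e)$ otherwise. The second is $x(e)+1$ if $a\in D$, and $x(e)$ otherwise. This proves~\eqref{eq:Cpq}. It also shows that $x$ obeys the required bounds and that $\xin_v,\xout_v$ are acceptable.

Let $U\subseteq D$ consist of darts at $v$, which we identify with their edges. By~\eqref{eq:RU}, $C_v(p_v+\one^U)=\xout_v+\one^U-\one^{r(U)}$. By~\eqref{eq:con}, this vector also equals $C_v(\xout_v+\one^U)$. Taking $U=K^{\rm in}_v$ and $U=\{e\}$, we obtain (C1) and (C2).

Consider an edge $e=uv$ and the dart $a=(v,e)$. By~\eqref{eq:sum}, both $\xout_v(e)$ and $\xin_u(e)$ are equal to $\xi:=p(a)+q(\bar a)-b(e)$. If $\xi=b(e)$, then $e$ is not interesting under either vector. If $\xi<b(e)$, then $p(a)>\xi$ or $q(\bar a)>\xi$. By~\eqref{eq:Cpq} and Lemma~\ref{lm:inter}, $e$ is then not interesting for $v$ under $\xout_v$, or not interesting for $u$ under $\xin_u$. This is (C3).

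If $e$ lies on no cycle of $\Kscr$, then $q(\bar a)=p(\bar a)$ and $\xout_u(e)=\xi$, and the same argument with $p_u$ in place of $q_u$ gives (C4) for $e$. If $e$ lies on a cycle and leaves $u$, then $p_u(e)=b(e)$ by~\eqref{eq:tail}. So either $\xout_u(e)=b(e)$ or $p_u(e)>\xout_u(e)$. In both cases $e$ is not interesting for $u$ under $\xout_u$.
\end{proof}

\begin{lemma}\label{lm:from}
Every fully stable half-partnership $(x,\Kscr)$ arises from an odd pair as in Lemma~\ref{lm:to}.
\end{lemma}
\begin{proof}
For each edge $e$, use (C4) to choose an end $w$ for which $e$ is not interesting under $\xout_w$, and let $w'$ be the other end. If $e$ lies on a cycle of $\Kscr$, then $w$ is its tail, by (C2). Put $p(w,e):=b(e)$ and $p(w',e):=x(e)$. Let $D$ consist of the darts $(w',e)$ over the edges $e$ of the cycles, let $\pi$ take each of them to the next one along its cycle, and put $q:=p+\one^D$.

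Lemma~\ref{lm:inter} gives $C_v(p_v)=\xout_v$ for all $v$. So $R(p)(w',e)=0$ and $R(p)(w,e)=b(e)-\xout_w(e)$, which means that $\Phi(p)=q$.

Let $a=(v,e)\in D$, and let $e'$ follow $e$ in its cycle. Apply~\eqref{eq:rej} at the edges where $p_v$ exceeds $\xout_v$. This yields $C_v(p_v+\one^e)\le\xout_v+\one^e\le p_v+\one^e$. By~\eqref{eq:con} and (C2), $C_v(p_v+\one^e)=\xout_v+\one^e-\one^{e'}$, that is, $\Phi(p+\one^a)=q-\one^{\pi(a)}$. For $U\subseteq D$, antitonicity now gives $\Phi(p+\one^U)\le q-\one^{\pi(U)}$, and nonexpansiveness forces equality. The case $U=D$ says that $\Phi(q)=p$. So $(p,q)$ is an odd pair, and it yields $(x,\Kscr)$ by construction.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{tm:main}.}
Apply Corollary~\ref{cor:anti} to $\widehat\Phi$, with $n=2|E|$, $N=\bmax$ and $\eps=1/(2n+3)$. This takes $O(|E|^5\log^2(2|E|\bmax))$ evaluations of $\widehat\Phi$. Each of them costs $O(|E|)$ oracle calls and has an answer of polynomial size. Lemma~\ref{lm:round} turns the resulting point into a swing pair. Lemma~\ref{lm:odd} turns that into an odd pair, with $O(|E|^3)$ further calls, and Lemma~\ref{lm:to} gives $(x,\Kscr)$. This proves~(i). Part~(ii) follows from Lemmas~\ref{lm:from}, \ref{lm:to} and~\ref{lm:unique}. The last assertion holds because $x'$ is a stable partnership exactly when $(x',\emptyset)$ is a fully stable half-partnership.
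\hfill$\Box$

%----------------------------------------------------------------
\section{A lower bound}\label{sec:lower}

For linear orders and for ordered polymatroids, the bipartite problem has strongly polynomial algorithms~\cite{BB,DM,IY}. Theorem~\ref{tm:main} admits no such strengthening.

\begin{theorem}\label{tm:lower}
Let $G$ consist of $h$ disjoint triangles, and let all capacities be $N=4\cdot5^j$. A deterministic algorithm that decides whether a stable partnership exists makes at least $h(j+1)$ oracle calls in the worst case.
\end{theorem}
\begin{proof}
Consider one triangle, directed cyclically, in which $e_i$ enters and $e_{i+1}$ leaves the vertex $v_i$ (indices are taken modulo~3). Let $\varphi_i$ map $\{0,\ldots,N\}$ into itself, with $\varphi_i(s)-\varphi_i(s+1)\in\{0,1\}$. For the offers $s$ on $e_i$ and $t$ on $e_{i+1}$, put
$$
C_{v_i}(s,t):=(s,\ \min\{t,\varphi_i(s)\}).
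$$
Axiom (SUB) holds because $\varphi_i$ is nonincreasing, and (MON) holds because $s+\varphi_i(s)$ is nondecreasing. A vector $x$ is acceptable at $v_i$ if and only if $x(e_{i+1})\le\varphi_i(x(e_i))$. The edge $e_{i+1}$ is interesting for both its ends if and only if this inequality is strict. Take $\varphi_2(s)=\varphi_3(s)=N-s$. Then the triangle has a stable partnership if and only if $\psi(s):=s-\varphi_1(s)$ has a zero. An oracle call can be answered from one value of $\psi$. Any integer function $\psi$ with increments 1 or~2 that goes from $\psi(0)=-3N/4$ to $\psi(N)=3N/4$ defines an admissible $\varphi_1$.

An adversary maintains a window $[c-2k,c+2k]$. The function $\psi$ is fixed outside the interior of the window, is undecided inside, and has $\psi(c\pm2k)=\pm3k$. Initially $k=5^j$ and $c=2k$. Suppose that $\psi(s)$ is requested while $k>1$, and put $k':=k/5$. The new window is $[c-4k',c]$ if $s\ge c$, and $[c,c+4k']$ otherwise. The two discarded parts of the old window have the lengths $6k'$ and $10k'$, and $\psi$ must rise by $12k'$ on each. This is possible with increments 1 and~2. The adversary fixes such values and answers the request.

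When $k=1$, the values on the window can be $(-3,-1,0,1,3)$ or $(-3,-1,1,2,3)$. So both outcomes remain possible as long as at most $j$ calls have concerned this triangle. At the next such call, the adversary commits to the solvable variant. The triangles are handled independently. After fewer than $h(j+1)$ calls, all triangles can still be made solvable, and at least one can still be made unsolvable. So the algorithm cannot yet stop.
\end{proof}

%----------------------------------------------------------------
\section{Concluding remarks}\label{sec:concl}

We finish with two more applications of Sect.~\ref{sec:contr} and a remaining question.
\medskip

\noindent\textbf{I.} Let $G$ be bipartite, with the parts $W$ and $F$. A stable partnership $x$ is \emph{optimal for $F$} if $C_v(x_v\vee x'_v)=x_v$ for all $v\in F$ and all stable $x'$, and similarly for $W$. These are the two extreme elements of the Alkan--Gale lattice. In~\cite{K1} they are found in polynomial time under the gapless condition.

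\begin{corollary}\label{cor:bip}
For a bipartite graph and any choice functions obeying {\rm(SUB)} and {\rm(MON)}, the stable partnerships optimal for $F$ and for $W$ can be found within the bounds of Theorem~\ref{tm:main}.
\end{corollary}
\begin{proof}
Put $B:=b(A)$ and $H:=\widehat\Phi\circ\widehat\Phi$. The integer vectors $H^t(0)$ are nondecreasing in $t$, so $y:=H^B(0)$ is the least fixed point of $H$. We compute $y$ by discounting, as in~\cite{has,FK}. Let $\gamma:=1/(5B^2)$, and let $y'$ be the fixed point of $f:=(1-\gamma)H$. The vectors $f^t(0)$ increase to $y'$ and do not exceed $y$. Induction gives $|H^t(0)-f^t(0)|\le t\gamma B$. Hence $|y-y'|\le|y-f^B(0)|\le1/5$. So Theorem~\ref{tm:contr} with $\eps=1/5$, followed by rounding to the nearest integers, yields $y$.

Let $z$ agree with $y$ on the darts at $W$, and with $\Phi(y)$ on the darts at $F$. The entries of $\Phi$ on one side depend only on the entries of its argument on the other side, so $\Phi(z)=z$. By Lemma~\ref{lm:to}, the vectors $x_v:=C_v(z_v)$ form a stable partnership. By Lemma~\ref{lm:from}, any stable $x'$ arises in the same way from a fixed point $z'$ of $\Phi$. Then $z'\ge y$, so $z'=\Phi(z')\le\Phi(y)$. For $v\in F$, this gives $C_v(z_v)\le x_v\vee x'_v\le z_v$, and~\eqref{eq:con} shows that $x$ is optimal for $F$. The case of $W$ is symmetric.
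\end{proof}

\noindent\textbf{II.} Now let $G$ be arbitrary, and let each $C_v$ act on the whole \emph{real} box bounded by $b$, obeying (SUB) and (MON). This includes the choice functions of mixed type from~\cite[Sec.~6]{K2}. Section~\ref{sec:defin} remains valid with the same proofs. Call a vector $x$ with acceptable restrictions \emph{$\eps$-stable} if each edge $e$ has an end $v$ such that $C_v(z')(e)\le x(e)+\eps$ for every $z'$ obtained from $x_v$ by increasing the entry at $e$. For $\eps=0$, this is stability.

\begin{corollary}\label{cor:real}
In the real model, a stable partnership exists on every graph. If the oracles return rational answers of polynomial size on rational queries, then for $0<\eps<1$ an $\eps$-stable one can be found in time polynomial in $|E|$ and $\log(\bmax/\eps)$.
\end{corollary}
\begin{proof}
We show that any $z$ for which $\rho:=\Phi(z)-z$ has $|\rho|\le\eps$ yields an $\eps$-stable vector. The two assertions then follow from Brouwer's theorem and Corollary~\ref{cor:anti}, respectively.

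Put $c:=C(z)$. By~\eqref{eq:Phi}, $c(a)=z(a)+z(\bar a)-b(a)+\rho(\bar a)$. For an edge $e$ with the darts $a,\bar a$, put $x(e):=\min\{c(a),c(\bar a)\}$. Then $x_v\le c_v$, so $x_v$ is acceptable by (SUB). Also $|c_v-x_v|\le|\rho|\le\eps$.

If $c$ and $z$ agree on both darts of $e$, then $x(e)\ge b(e)-\eps$, and the condition for $e$ is trivial. Otherwise $c(a)<z(a)$ for some $a=(v,e)$, and by Lemma~\ref{lm:inter}, $e$ is not interesting for $v$ under $c_v$. Take $z'$ as in the definition. We may assume that $z'(e)>c(a)$, since $c(a)\le x(e)+\eps$. The vector $z'':=z'\vee c_v$ satisfies $z''(e)=z'(e)$ and $C_v(z'')(e)\le c(a)$. Since $R$ is nonexpansive,
$$
C_v(z')(e)\le c(a)+|z''-z'|=x(e)+|c_v-x_v|\le x(e)+\eps .
$$
\end{proof}

\noindent\textbf{III.} We have not tried to minimize the power of $|E|$ in Theorem~\ref{tm:main}. As to the capacities, our upper bound on the number of calls is quadratic in $\log\bmax$, while the lower bound is linear. If only the calls are counted and the time is unrestricted, the linear order is the right one. Indeed, the algorithm of~\cite{HLSW} finds a point of displacement at most $\eps$ for an $\ell_1$-contraction of $[0,1]^n$ with factor $1-\gamma$ in $O(n^2\log\frac{n}{\gamma\eps})$ queries. Applied to a rescaling of $(1-\gamma)\widehat\Phi$ and followed by Sects.~\ref{sec:round} and~\ref{sec:half}, it solves SPPIC with $O(|E|^3\log(2|E|\bmax))$ calls. We do not know whether a number of calls linear in $\log\bmax$ can be combined with polynomial time.

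\end{document}
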